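\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\numberwithin{equation}{section}

\newcommand{\actson}{\curvearrowright}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ad}{Ad}

\title{An elementary proof that amenable-by-treeable groups are cocycle-hyperlinear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Chakraborty and Flores proved that every twisted group von Neumann algebra of an amenable-by-treeable group is Connes-embeddable, and they characterized these groups by their measure preserving actions. We give a short, self-contained proof of both statements. The embedding is defined by one formula. We do not use measured groupoids, amalgamated free products, cost, or the hyperfiniteness theorems of Connes and Ornstein--Weiss.
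\end{abstract}

\section{Introduction}

The problem of modelling a group by matrices in the trace norm goes back to Connes \cite{Con76}, who asked whether all separable II$_1$ factors embed into an ultrapower $R^\cU$ of the hyperfinite II$_1$ factor. A countable group $G$ is \textit{hyperlinear} when $L(G)$ has such an embedding. Amenable groups and residually finite groups are hyperlinear, and the first groups that are not were found only this year, by Alekseev, Liu and Thom \cite{ALT26}, building on \cite{Tho26}. Hyperlinearity can even be lost in an extension with abelian kernel and residually finite quotient (see \cite[Theorem 1.1]{Zen26}).

For central extensions, the question is governed by twisted group von Neumann algebras \cite[Lemma 3.4]{Tho10}. For a normalized 2-cocycle $\omega \in \mathrm{Z}^2(G,\T)$, the algebra $L_\omega(G)$ is the tracial von Neumann algebra generated by unitaries $(u_g)_{g \in G}$ with
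\begin{equation}\label{Eq: relations}
    u_gu_h = \omega(g,h)u_{gh} \quad\text{and}\quad \tau(u_g) = \delta_{g,e}.
\end{equation}
Chakraborty and Flores \cite{CF26} call $G$ \textit{cocycle-hyperlinear} when each of these algebras embeds into $R^\cU$, preserving the trace. A countable group is \textit{treeable} when one of its essentially free probability measure preserving (p.m.p.) actions has a treeable orbit equivalence relation. In this article we give a simpler proof of the first main theorem of \cite{CF26}. It is obtained by combining Proposition \ref{Prop: equivalence} with Theorem \ref{Thm: embedding}.

\begin{letterthm}[{\cite[Theorem A]{CF26}}]\label{Main}
For a countable discrete group $G$ with amenable radical $\Rad(G)$, the following three conditions are equivalent.
\begin{enumerate}
    \item Some p.m.p.\ action $G \actson (X,\mu)$ has a treeable orbit equivalence relation and almost all of its stabilizers amenable.
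    \item $G$ has an amenable normal subgroup $N$ such that $G/N$ is treeable.
    \item $G/\Rad(G)$ is treeable.
\end{enumerate}
Every group that satisfies them is cocycle-hyperlinear.
\end{letterthm}

The proof in \cite{CF26} splits the transformation groupoid over its orbit equivalence relation and removes the twist on that relation by a vanishing theorem in cohomology. It then decomposes the resulting algebra as an amalgamated free product of injective algebras, and concludes by Connes' theorem that injective algebras are hyperfinite \cite{Con76} and the embedding theorem of Brown, Dykema and Jung \cite{BDJ08}. The equivalence of the three conditions rests there on the Ornstein--Weiss theorem \cite{OW80} and on Gaboriau's theory of cost \cite{Gab00}.

Our starting point is that free independence is not needed. A treeing gives a cocycle $c$ with values in the free group $\F$ on the set $G$. The unitaries $u_g$ normalize a hyperfinite algebra $B$ that contains $L^\infty(X)$ and $L_\omega(N)$. We embed $B$ into $R^\cU$ and choose \textit{arbitrary} unitaries $w_g \in R^\cU$ that act on $B$ as the $u_g$ do. If $U_\gamma$ and $W_\gamma$ denote the word $\gamma \in \F$ evaluated at $(u_g)$ and at $(w_g)$, then the embedding of $L_\omega(G)$ is
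\[
    u_g \longmapsto \sum_{\gamma \in \F} W_\gamma \cdot \bigl(U_\gamma^*\, u_g\, 1_{\{x \,\mid\, c(g,x) = \gamma\}}\bigr),
\]
where each bracket lies in $B$. The cocycle identity for $c$ makes this map multiplicative. It preserves the trace because it fixes $u_g$ for $g \in N$, while every $g \notin N$ acts on $X$ without fixed points. The same cocycle, acting on the boundary of a free group, gives the equivalence of the three conditions.

Several ideas are taken from earlier work. The closest to our embedding argument is P\u{a}unescu's paper \cite{Pau11}, which reproves the theorem of Elek and Lippner \cite{EL10} that treeable equivalence relations are sofic. There too, generators are implemented one at a time using the uniqueness of embeddings of hyperfinite algebras, and a free action is used to tell group elements apart. For $1 \Rightarrow 3$ we keep the outline of \cite{CF26}: apply a theorem of Bader, Duchesne and L\'ecureux \cite{BDL16}, and then pass to a transversal for the orbits of the radical. In place of cost we use Adams' method of selecting ends \cite{Ada88} (see \cite{JKL02}, and \cite{TTD26} for recent applications to amenable normal subgroups). The four lemmas below are known, and we prove them so that the argument depends only on textbook facts. The other theorems of \cite{CF26}, on linear groups and on permanence properties, are not treated here.

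\textbf{2020 Mathematics Subject Classification:} Primary 46L10, Secondary 37A20, 22D25.
\newline
\textbf{Key Words:} Connes-embeddability, twisted group von Neumann algebra, treeing, amenable radical.

\section{Preliminaries}

Groups are countable and probability spaces are standard. We discard invariant null sets without comment. We fix a non-principal ultrafilter $\cU$ on $\N$. All traces are denoted by $\tau$, and all embeddings are unital and trace preserving, hence normal.

\subsection{Hyperfinite algebras}

A tracial von Neumann algebra with separable predual is \textit{hyperfinite} if each of its finite subsets can be approximated arbitrarily well in $\|\cdot\|_2$ from within a finite-dimensional unital $*$-subalgebra. The following fact is folklore (see \cite{Jun07}).

\begin{lem}\label{Lemma: implementation}
Let $B$ be hyperfinite. There is an embedding $\pi: B \to R^\cU$, and for each trace preserving automorphism $\alpha$ of $B$ there is a unitary $w \in R^\cU$ such that $w\pi(b)w^* = \pi(\alpha(b))$ for all $b \in B$.
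\end{lem}
\begin{proof}
Choose finite-dimensional subalgebras $D_k \subset B$ whose conditional expectations $E_k$ converge to the identity pointwise in $\|\cdot\|_2$, and choose embeddings $\pi_k: D_k \to R$. Then $\pi(b) = (\pi_k(E_k(b)))_k$ is an embedding. By comparison of projections in the factor $R^\cU$, some unitary $w_k \in R^\cU$ conjugates $\pi|_{D_k}$ to $\pi \circ \alpha|_{D_k}$. Hence
\[
    \|w_k\pi(b)w_k^* - \pi(\alpha(b))\|_2 \leq 2\|b - E_k(b)\|_2 \to 0 \quad\text{for all } b \in B.
\]
Represent each $w_k$ by a sequence of unitaries in $R$. The usual diagonal argument, over a countable dense subset of $B$, produces $w$.
\end{proof}

\subsection{Treeings and cocycles}

A \textit{treeing} of a p.m.p.\ action $G \actson (X,\mu)$ is an acyclic Borel graph on $X$ whose connected components are the orbits, and the orbit equivalence relation is \textit{treeable} if a treeing exists. (Sorting the edges by the labels in the next proof gives a treeing by partial isomorphisms, as in \cite{CF26}.)

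Let $\F$ be the free group on symbols $(a_g)_{g \in G}$, and let $\theta: \F \to G$ be the homomorphism with $\theta(a_g) = g$. We use the standard coding of paths by words (compare \cite[Section 3]{JKL02}).

\begin{lem}\label{Lemma: cocycle}
If $G \actson (X,\mu)$ has a treeing, then there is a Borel map $c: G \times X \to \F$ such that for all $g,h \in G$ and $x \in X$:
\begin{enumerate}
    \item[(a)] $c(gh,x) = c(g,hx)\,c(h,x)$;
    \item[(b)] $\theta(c(g,x))\,x = gx$;
    \item[(c)] $c(g,x) = e$ whenever $gx = x$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a Borel linear order on $X$ and an enumeration of $G$. For adjacent points $x < y$, let $s$ be the first element of $G$ with $sx = y$. Label the step from $x$ to $y$ by $a_s$ and the reverse step by $a_s^{-1}$. Let $c(g,x)$ be the product, from right to left, of the labels along a walk from $x$ to $gx$. In a tree, two walks with the same endpoints differ only by backtracking, so the product does not depend on the walk. All three properties follow.
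\end{proof}

\subsection{Amenable stabilizers and the radical}

We now show that the three conditions in Theorem \ref{Main} are equivalent. The next lemma is \cite[Corollary 1.5]{BDL16}, and the proof is a version of theirs for countable groups.

\begin{lem}\label{Lemma: radical}
If almost every stabilizer $G_x$ of a p.m.p.\ action $G \actson (X,\mu)$ is amenable, then $G_x \leq \Rad(G)$ for a.e.\ $x$.
\end{lem}
\begin{proof}
Let $H$ be generated by the elements of $G$ whose fixed point set has positive measure. It is normal and contains almost every $G_x$, so it suffices to prove that $H$ is amenable. Let $H$ act by affine homeomorphisms on a non-empty compact metrizable convex set $C$. We must find a fixed point, and we may assume that $C$ has no smaller non-empty closed convex invariant subset.

The set $C_x$ of $G_x$-fixed points is non-empty, closed and convex. It depends measurably on $x$, because it misses a closed set $L$ exactly when some finite subset of $G_x$ has no common fixed point in $L$. So there are measurable maps $s: X \to C$ with $s(x) \in C_x$. Their barycenters $\int s \, d\mu$ form a convex set. This set is $H$-invariant, since $x \mapsto hs(h^{-1}x)$ is again such a map, and hence it is dense in $C$. Every continuous affine function $\varphi: C \to \mathbb{R}$ therefore satisfies
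\[
    \max_C \varphi \leq \int_X \max_{C_x} \varphi \; d\mu(x),
\]
which forces $\max_{C_x} \varphi = \max_C \varphi$ a.e. Using a countable dense set of such $\varphi$ and the Hahn--Banach theorem, we get $C_x = C$ a.e. Thus every generator of $H$ acts trivially on $C$.
\end{proof}

\begin{prop}\label{Prop: equivalence}
Conditions 1, 2 and 3 of Theorem \ref{Main} are equivalent.
\end{prop}
\begin{proof}
The implication $3 \Rightarrow 2$ is trivial. For $2 \Rightarrow 1$, regard a free treeable action of $G/N$ as an action of $G$.

Assume 1, and put $N = \Rad(G)$ and $Q = G/N$. By Lemma \ref{Lemma: radical} we may assume that $G_x \leq N$ for all $x$. Take $c$ from Lemma \ref{Lemma: cocycle}, and view $\F$ as a subgroup of the free group $\F_2$ of rank two. The measurable maps $\nu: X \to \Prob(\partial \F_2)$ form a weak$^*$ compact convex subset of $L^1(X, C(\partial \F_2))^*$, on which $G$ acts by the affine homeomorphisms $(g\nu)_{gx} = c(g,x)\nu_x$. Since $N$ is amenable, it fixes some $\nu$. Since $N$ is normal, it also fixes every $g\nu$. Replace $\nu$ by a convex combination $\sum_{g \in G} t_g\, g\nu$ with all $t_g > 0$. Then $\nu$ is still $N$-fixed, and $(g\nu)_x$ has the same support $K_x$ as $\nu_x$ for every $g$. In other words,
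\[
    \nu_{nx} = c(n,x)\nu_x \quad (n \in N) \qquad\text{and}\qquad K_{gx} = c(g,x)K_x \quad (g \in G).
\]
In particular, the Borel set $X_0 = \{x \mid |K_x| \geq 3\}$ is $G$-invariant.

\textit{Case 1: $\mu(X_0) = 0$.} For $\xi \in \partial\F_2$, take the uniform probability measure on the first $k$ vertices of the ray from $e$ to $\xi$, and let $m^k_x \in \Prob(\F_2)$ be the average of these measures over the one or two points $\xi \in K_x$. Rays from $e$ and from $\gamma$ to the same end merge within $|\gamma|$ steps, so
\[
    \|c(g,x)m^k_x - m^k_{gx}\|_1 \leq 2|c(g,x)|/k.
\]
Using coset representatives, choose $\Theta: \F_2 \to Q$ with $\Theta(\gamma\delta) = \theta(\gamma)\Theta(\delta)$ for $\gamma \in \F$ and $\delta \in \F_2$. By (b) we have $\theta(c(g,x)) \in gG_x \subset gN$, and so $\Theta(c(g,x)\delta) = g\Theta(\delta)$. As $\mu$ is invariant, the measures $\eta_k = \int_X \Theta_* m^k_x \, d\mu(x) \in \Prob(Q)$ satisfy
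\[
    \|g\eta_k - \eta_k\|_1 \leq \int_X \|c(g,x)m^k_x - m^k_{gx}\|_1 \, d\mu(x) \to 0
\]
by bounded convergence. Hence $Q$ is amenable. Then $G$ is amenable, so $Q$ is trivial and 3 holds.

\textit{Case 2: $\mu(X_0) > 0$.} After restricting and normalizing $\mu$, we may assume that $X_0 = X$. Three distinct ends of $\F_2$ span a tripod. Restrict $\nu_x^{\otimes 3}$ to the triples of distinct ends and push it forward to the center of the tripod. This gives a non-zero measure $\kappa_x$ on $\F_2$, of mass at most one, with $\kappa_{nx} = c(n,x)\kappa_x$ for $n \in N$. By (b), distinct points $nx$ have distinct words $c(n,x)$, so $\sum_{y \in Nx} \kappa_y(\{\gamma\}) \leq 1$ for each $\gamma \in \F_2$. Writing $\F_2 = \{\gamma_1,\gamma_2,\dots\}$, we see that the function
\[
    x \longmapsto \sum_j 2^{-j}\kappa_x(\{\gamma_j\})
\]
is strictly positive and summable on every $N$-orbit. It thus attains its maximum on $Nx$ at finitely many points. Let $r(x)$ be the least of them in a fixed Borel linear order on $X$.

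The Borel set $Y = \{x \mid r(x) = x\}$ meets every $N$-orbit exactly once. The group $Q$ acts on $Y$ by $gN \cdot y = r(gy)$. The map $r: X \to Y$ is equivariant, so this action preserves $r_*\mu$. It is free, because $r(gy) = y$ implies $g \in NG_y = N$. Its orbits are the sets $Gy \cap Y$. To obtain a treeing, as in \cite[Proposition 3.3]{JKL02}, choose for each $x \notin Y$, in a Borel way, an edge to a neighbor that is closer to $Y$. The chosen edges divide each tree $Gy$ into subtrees, each containing exactly one point of $Y$. Contracting these subtrees gives a tree on $Gy \cap Y$. Hence $Q$ is treeable.
\end{proof}

\section{Amenable-by-treeable groups}

For a p.m.p.\ action $G \actson \Omega$ and a normalized $\omega \in \mathrm{Z}^2(G,\T)$, the twisted crossed product $L^\infty(\Omega) \rtimes_\omega G$ is generated by $L^\infty(\Omega)$ and unitaries $u_g$ as in \eqref{Eq: relations}, with $u_g^* f u_g = f \circ g$ and $\tau(u_g f) = \delta_{g,e}\int f$ for $f \in L^\infty(\Omega)$.

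We need hyperfiniteness only in the presence of independent random labels, where it has a direct proof. Comparing two sets through their smallest labels is Broder's device \cite{Bro97}. For related random partitions of amenable groups, see \cite{BLPS99,ET11}.

\begin{lem}\label{Lemma: labels}
Let $N \actson \Omega$ be a p.m.p.\ action of an amenable group. Suppose that there is a Borel map $\ell: \Omega \to [0,1]$ such that the variables $z \mapsto \ell(nz)$, $n \in N$, are independent and uniformly distributed. Then $B = L^\infty(\Omega) \rtimes_\omega N$ is hyperfinite for every normalized $\omega \in \mathrm{Z}^2(N,\T)$.
\end{lem}
\begin{proof}
The labels $\ell(nz)$, $n \in N$, are almost surely distinct, so the action is essentially free. Given a non-empty finite set $S \subset N$, let $m(z)$ be the point of $Sz$ with the smallest label, and let $d_n$ be the indicator function of $\{z \mid m(nz) = m(z)\}$. We have $m(nz) = m(z)$ exactly when the smallest label in $Snz \cup Sz$ occurs in $Snz \cap Sz$. Hence
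\begin{equation}\label{Eq: Folner}
    \tau(d_n) = |Sn \cap S| \,/\, |Sn \cup S|.
\end{equation}
Having the same image under $m$ is an equivalence relation, so the elements $u_nd_nf$, with $n \in N$ and $f \in L^\infty(\Omega)$, span a unital $*$-algebra. Let $B_S$ be its weak closure. For $s \in S$, let $q_s$ be the indicator function of $\{z \mid m(z) = sz\}$. The map $m$ is injective on this set, so $q_su_nd_nq_s = 0$ for $n \neq e$, and $q_sB_Sq_s = L^\infty(\Omega)q_s$. Thus $1 = \sum_{s \in S} q_s$ is a finite sum of abelian projections of $B_S$. It follows that $B_S$ is a finite direct sum of matrix algebras over abelian von Neumann algebras. Approximating matrix entries by simple functions shows that $B_S$ is hyperfinite.

Finally, let $S$ run through a right F{\o}lner sequence. By \eqref{Eq: Folner}, each finite sum $\sum_n u_nf_n$ is the $\|\cdot\|_2$-limit of the elements $\sum_n u_nd_nf_n \in B_S$. Such sums are dense in $B$, so $B$ is hyperfinite.
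\end{proof}

A reader who prefers to quote Connes' theorem can omit this lemma and take $\Omega = X$ in the next proof.

\begin{thm}\label{Thm: embedding}
Let $N$ be an amenable normal subgroup of $G$ such that $G/N$ is treeable. Then $L_\omega(G)$ embeds into $R^\cU$ for every normalized $\omega \in \mathrm{Z}^2(G,\T)$.
\end{thm}
\begin{proof}
Let $G$ act on $(X,\mu)$ through a free treeable action of $G/N$, so that every stabilizer equals $N$. Take $c$ from Lemma \ref{Lemma: cocycle}. Let $\Omega = X \times [0,1]^G$ be the product with the Bernoulli shift, and put
\[
    M = L^\infty(\Omega) \rtimes_\omega G \;\supset\; B = L^\infty(\Omega) \rtimes_\omega N \;\supset\; L^\infty(X).
\]
The algebra $B$ is hyperfinite by Lemma \ref{Lemma: labels}, applied with $\ell(x,t) = t(e)$. Each $u_g$ normalizes $B$, because $N$ is normal. Lemma \ref{Lemma: implementation} gives an embedding $\pi: B \to R^\cU$ and unitaries $w_g \in R^\cU$ implementing $\Ad(u_g)|_B$. Since $\F$ is free, the assignments $a_g \mapsto u_g$ and $a_g \mapsto w_g$ extend to homomorphisms $\gamma \mapsto U_\gamma$ and $\gamma \mapsto W_\gamma$ into the unitary groups of $M$ and $R^\cU$. They satisfy
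\begin{equation}\label{Eq: covariance}
    W_\gamma\, \pi(b)\, W_\gamma^* = \pi(U_\gamma b\, U_\gamma^*) \quad\text{for all } \gamma \in \F \text{ and } b \in B.
\end{equation}

Let $p_{g,\gamma} \in L^\infty(X)$ be the indicator function of $\{x \mid c(g,x) = \gamma\}$. If $p_{g,\gamma} \neq 0$, then $\theta(\gamma)^{-1}g \in N$ by (b). As $U_\gamma$ is a scalar multiple of $u_{\theta(\gamma)}$, the element $U_\gamma^*u_gp_{g,\gamma}$ always belongs to $B$. Define
\[
    v_g = \sum_{\gamma \in \F} W_\gamma\, \pi(U_\gamma^*\, u_g\, p_{g,\gamma}).
\]
By \eqref{Eq: covariance}, the term indexed by $\gamma$ is a partial isometry with initial projection $\pi(p_{g,\gamma})$ and final projection $\pi(u_gp_{g,\gamma}u_g^*)$. Both families are partitions of unity, so the series converges strongly to a unitary $v_g \in R^\cU$. We check that these unitaries satisfy \eqref{Eq: relations}.

\textit{Products.} Fix $g,h \in G$. The projections $q_{\gamma,\delta} = (u_h^*p_{g,\gamma}u_h)\,p_{h,\delta}$ are the indicator functions of the sets $\{x \mid c(g,hx) = \gamma,\ c(h,x) = \delta\}$. They sum to $1$, and $q_{\gamma,\delta} \leq p_{gh,\gamma\delta}$ by (a). Moving $W_\delta$ to the left by \eqref{Eq: covariance}, we get
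\begin{align*}
    W_\gamma\,\pi(U_\gamma^*u_gp_{g,\gamma}) \cdot W_\delta\,\pi(U_\delta^*u_hp_{h,\delta})
    &= W_{\gamma\delta}\,\pi(U_{\gamma\delta}^*\,u_g\,p_{g,\gamma}\,u_h\,p_{h,\delta}) \\
    &= \omega(g,h)\,W_{\gamma\delta}\,\pi(U_{\gamma\delta}^*\,u_{gh}\,q_{\gamma,\delta}) \\
    &= \omega(g,h)\,v_{gh}\,\pi(q_{\gamma,\delta}).
\end{align*}
Summing over $\gamma$ and $\delta$ gives $v_gv_h = \omega(g,h)v_{gh}$.

\textit{Traces.} If $g \in N$, then $c(g,x) = e$ for all $x$ by (c). So $v_g = \pi(u_g)$ and $\tau(v_g) = \delta_{g,e}$. If $g \notin N$, then $g$ has no fixed point in $X$, so $X$ has a countable Borel partition $(E_i)$ with $gE_i \cap E_i = \emptyset$. Applying \eqref{Eq: covariance} to each term of $v_g$ gives $v_g\pi(1_{E_i}) = \pi(1_{gE_i})v_g$. Therefore
\[
    \tau(v_g) = \sum_i \tau\bigl(\pi(1_{E_i})\,v_g\,\pi(1_{E_i})\bigr) = \sum_i \tau\bigl(\pi(1_{E_i \cap gE_i})\,v_g\bigr) = 0.
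\]

Thus $u_g \mapsto v_g$ is a trace preserving $*$-homomorphism on the linear span of the $u_g$, and it extends to an embedding $L_\omega(G) \to R^\cU$.
\end{proof}

Together with Proposition \ref{Prop: equivalence}, this proves Theorem \ref{Main}.

\section*{AI statement}

This article, including its proofs, was written by an AI system.

\begin{thebibliography}{BLPS99}

\bibitem[Ada88]{Ada88} S. Adams, \textit{Indecomposability of treed equivalence relations}, Israel J. Math. 64 (1988), 362--380.

\bibitem[ALT26]{ALT26} V. Alekseev, J. Liu and A. Thom, \textit{Spectral gap, internality of relative commutants, and non-hyperlinear groups}, arXiv:2609.37761.

\bibitem[BDL16]{BDL16} U. Bader, B. Duchesne and J. L\'ecureux, \textit{Amenable invariant random subgroups}, with an appendix by P. Wesolek, Israel J. Math. 213 (2016), 399--422.

\bibitem[BLPS99]{BLPS99} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \textit{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999), 29--66.

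\bibitem[Bro97]{Bro97} A. Z. Broder, \textit{On the resemblance and containment of documents}, Compression and Complexity of Sequences 1997, IEEE, 21--29.

\bibitem[BDJ08]{BDJ08} N. P. Brown, K. J. Dykema and K. Jung, \textit{Free entropy dimension in amalgamated free products}, Proc. Lond. Math. Soc. 97 (2008), 339--367.

\bibitem[CF26]{CF26} S. Chakraborty and F. Flores, \textit{Connes-embeddability and twisted group von Neumann algebras}, arXiv:2609.40246.

\bibitem[Con76]{Con76} A. Connes, \textit{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem[EL10]{EL10} G. Elek and G. Lippner, \textit{Sofic equivalence relations}, J. Funct. Anal. 258 (2010), 1692--1708.

\bibitem[ET11]{ET11} G. Elek and \'A. Tim\'ar, \textit{Quasi-invariant means and Zimmer amenability}, arXiv:1109.5863.

\bibitem[Gab00]{Gab00} D. Gaboriau, \textit{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. 139 (2000), 41--98.

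\bibitem[JKL02]{JKL02} S. Jackson, A. S. Kechris and A. Louveau, \textit{Countable Borel equivalence relations}, J. Math. Log. 2 (2002), 1--80.

\bibitem[Jun07]{Jun07} K. Jung, \textit{Amenability, tubularity, and embeddings into $\mathcal{R}^\omega$}, Math. Ann. 338 (2007), 241--248.

\bibitem[OW80]{OW80} D. S. Ornstein and B. Weiss, \textit{Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. 2 (1980), 161--164.

\bibitem[P\u{a}u11]{Pau11} L. P\u{a}unescu, \textit{On sofic actions and equivalence relations}, J. Funct. Anal. 261 (2011), 2461--2485.

\bibitem[Tho10]{Tho10} A. Thom, \textit{Examples of hyperlinear groups without factorization property}, Groups Geom. Dyn. 4 (2010), 195--208.

\bibitem[Tho26]{Tho26} A. Thom, \textit{A conditional construction of a nonhyperlinear group and the centralizer problem}, arXiv:2609.27795.

\bibitem[TTD26]{TTD26} A. Tserunyan and R. Tucker-Drob, \textit{Amenable subrelations of treeable equivalence relations and applications to anti-treeability}, arXiv:2610.32038.

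\bibitem[Zen26]{Zen26} K. Zeng, \textit{QWEP stability under twisted crossed products}, arXiv:2610.03424.

\end{thebibliography}

\end{document}
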